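\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\Pr{{\sf P}}\def\E{{\sf E}}\def\eps{\varepsilon}\def\one{\mathbf 1}
\def\sep{\mathrm{sep}}\def\cut{\mathrm{cut}}\def\Var{\mathrm{Var}}
\def\Stab{\mathrm{Stab}}\def\Inf{\mathrm{Inf}}\def\Id{\mathrm{Id}}
\def\Gb{\mathbf{G}}\def\RR{\mathcal{R}}\def\PP{\mathcal{P}}\def\TT{\mathcal{T}}
\def\Fbb{\mathbb{F}}\def\Zbb{\mathbb{Z}}

\title{Splitting graphings: the exact loss\\ under local equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Suppose that a graphing falls into components with at most $k$ nodes when a
proportion $p$ of its edges is deleted. We show that in every locally equivalent
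graphing a proportion $2p/(1+p)$ suffices, up to an arbitrarily small error. This
removes the logarithmic factor from theorems of Schramm and Lov\'asz. The bound is
best possible for every $p$, even if the second graphing may be split into finite
components of any size. The resulting factor $2$ is already optimal for
$3$-regular graphings. These results answer three questions of Lov\'asz.
\end{abstract}

\section{Introduction}

\subsection{What neighborhoods tell about splitting}

How many edges of a large graph must be deleted to break it into small pieces?
The neighborhoods of randomly sampled nodes do not determine the answer, since a
good partition may rest on a global structure that no neighborhood reveals. They
do determine the optimum of a linear relaxation, in which the pieces are weighted
and may overlap. So our ignorance is at most the loss in rounding a fractional
solution. This is how Lov\'asz \cite{Lov} explains the invariance of
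hyperfiniteness under local equivalence. His rounding loses a logarithmic factor.

We determine the true loss. The upper bound comes from a rounding method that is
well known in combinatorial optimization. Most of the work goes into the matching
lower bound, which needs two graphs that look alike locally, one with a partition
as good as the relaxation allows, and the other with nothing better than what the
rounding produces.

\subsection{Graphings and separation}

We follow \cite{Hombook,Lov}. A {\it graphing} $\Gb$ is a simple Borel graph of
bounded degree on a standard probability space $(I,\lambda)$ for which the {\it edge
measure} $\eta(X\times Y)=\int_X\deg_Y\,d\lambda$ is symmetric. Finite graphs, with
the uniform measure, are graphings. The total mass of $\eta$ is the average degree
$d$, which we assume to be positive. Two graphings are {\it locally equivalent} if,
for every $R$, the ball of radius $R$ about a random node has the same distribution
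in both. {\it Local convergence} means convergence of these distributions, under a
common degree bound $D$.

An edge set $T$ is {\it $k$-splitting} if its deletion leaves no component with
more than $k$ nodes. Let $\sep_k(\Gb)$ be the infimum of $\frac12\eta(T)$ over such
Borel sets. (The factor $\frac12$ makes this $\min|T|/|V|$ for a finite graph.) Let
$\RR_k$ be the space of connected node sets with between $1$ and $k$ elements. A
{\it fractional partition} is a probability measure $\tau$ on $\RR_k$ such that a
uniform point of a $\tau$-random set has distribution $\lambda$. Writing
$\partial Y$ for the set of edges leaving $Y$, put
\[
\sep_k^*(\Gb)=\frac12\inf_\tau\int\frac{|\partial Y|}{|Y|}\,d\tau(Y).
\]
Then $\sep_k^*\le\sep_k$. The limits as $k\to\infty$ are denoted by $\sep^*$ and
$\sep$, and $\Gb$ is {\it hyperfinite} if $\sep(\Gb)=0$. Lov\'asz
\cite{Hombook,Lov} proved that $\sep_k^*$ is invariant under local equivalence, and
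that for locally equivalent $\Gb_1$ and $\Gb_2$,
\begin{equation}\label{EQ:OLD}
\sep_k(\Gb_2)\le\sep_k^*(\Gb_1)\log_2\frac{8D}{\sep_k^*(\Gb_1)}.
\end{equation}
In \cite{Lov} he asked whether a constant could replace the logarithm, whether
fractional covers give the same optimum as fractional partitions, and whether
$\sep\le\sep_k^*$ always holds, which would give $\sep=\sep^*$.

\subsection{Results}

The sharp statements concern proportions of edges, so we set
\[
\cut_k=\frac{2\,\sep_k}{d},\qquad \cut_k^*=\frac{2\,\sep_k^*}{d},\qquad
F(p)=\frac{2p}{1+p}.
\]

\begin{theorem}\label{THM:UPPER}
If the graphs or graphings $\Gb_1,\Gb_2,\dots$ converge locally to $\Gb$, then for
every $k\ge1$,
\[
\limsup_{n\to\infty}\cut_k(\Gb_n)\le F\bigl(\cut_k^*(\Gb)\bigr).
\]
\end{theorem}

A constant sequence gives the following improvement of \eqref{EQ:OLD}.

\begin{corollary}\label{COR:UPPER}
If $\Gb_1$ and $\Gb_2$ are locally equivalent (possibly equal), then
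\[
\cut_k(\Gb_2)\le F\bigl(\cut_k^*(\Gb_1)\bigr)\le F\bigl(\cut_k(\Gb_1)\bigr).
\]
In particular, $\sep_k(\Gb_2)\le2\,\sep_k^*(\Gb_1)\le 2\,\sep_k(\Gb_1)$, and
likewise for $\sep$ and $\sep^*$.
\end{corollary}

Our main result is that $F$ cannot be lowered at any point, and that larger
components do not help.

\begin{theorem}\label{THM:SHARP}
For every $0<p<1$ and $\eps>0$ there are an integer $k$ and locally equivalent
graphings $\Gb'$ and $\Gb$ such that
\[
\cut_k(\Gb')\le p,\qquad\text{but}\qquad \cut_m(\Gb)\ge F(p)-\eps\quad
\text{for every $m$}.
\]
\end{theorem}

The degrees in this theorem depend on $p$ and $\eps$. For the constant $2$, the
smallest nontrivial degree is enough.

\begin{theorem}\label{THM:CUBIC}
For every $\eps>0$ there are an integer $k$ and locally equivalent $3$-regular
graphings $\Gb'$ and $\Gb$ such that $\sep(\Gb)>(2-\eps)\,\sep_k(\Gb')$.
\end{theorem}

In both theorems $\Gb'$ and $\Gb$ are limits of sequences of finite graphs, along
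which every $\cut_m$ converges to its value on the limit. Thus Theorem
\ref{THM:UPPER} is sharp for finite graphs as well.

\subsection{Earlier work}

Schramm \cite{Sch} proved a form of Theorem \ref{THM:UPPER} in which
$\sep_k\le\eps$ in the limit yields the bound $3\eps\log(2D/\eps)$; see also
\cite{BSS,Elek}. We use his martingale method of making weights local. The rounding
is that of Kleinberg and Tardos \cite{KT}, a relative of Broder's MinHash \cite{Bro},
in the version with exponential variables (see \cite{AS}). Gupta, Lee, Li,
Manurangsi and W{\l}odarczyk \cite{GLLMW} applied the Kleinberg--Tardos algorithm
with the members of $\RR_k$ as labels, so for a single finite graph the inequality
$\sep_k\le2\,\sep_k^*$ is essentially theirs.

The function $F$ is known to be optimal for correlated sampling \cite{BGH,AS}. The
simplest example there corresponds to $K_{k+1}$, which has $\cut_k^*=1/k$ and
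$\cut_k=F(1/k)$. But finite examples say nothing about local equivalence, and their
gap vanishes when larger components are allowed. It was known that $\sep_k$ is not
invariant under local equivalence for fixed $k$ \cite{HLS,Hombook}. A recent
preprint \cite{OAI} obtains non-invariance for a different parameter, the cost; we
do not use it.

The lower bound starts from the product space $[N]^r$, where a point is joined to
a copy of itself with a proportion $p$ of the coordinates resampled. Partitioning
by one coordinate cuts about a proportion $p$ of these pairs. In Section
\ref{SEC:PROD} we prove that a partition into small classes with no influential
coordinate cuts at least about $F(p)$. In Section \ref{SEC:CONSTR} we glue many
copies of this space together along a high-dimensional expander, of the kind
constructed by Kaufman and Oppenheim \cite{KO}. This gives the first graph. The
second is its quotient by a rotation of the coordinates. Taking a quotient to
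destroy the one-coordinate solutions is an idea familiar from Khot and Vishnoi
\cite{KV}.

\section{Rounding}

\subsection{Exponential clocks}

For a Borel weighting $x:\RR_k\to[0,\infty)$ and an edge $uv$, let
\[
\kappa_x(u,v)=\sum_{Y\supseteq\{u,v\}}x_Y\Big/
\sum_{Y\cap\{u,v\}\ne\emptyset}x_Y,
\]
where $0/0=0$.

\begin{lemma}\label{LEM:CLOCK}
For every graphing and every weighting, $\sep_k\le\frac12\int(1-\kappa_x)\,d\eta$.
\end{lemma}

\begin{proof}
First let the graph be finite. Take independent exponential variables $\xi_Y$ with
mean $1$, and let each $Y$ with $x_Y>0$ ring at time $\xi_Y/x_Y$. Every node joins
the first set containing it that rings, and stays alone if there is none. The
classes have at most $k$ nodes. With probability $\kappa_x(u,v)$, the first set to
ring among those meeting $\{u,v\}$ contains both nodes, and then $uv$ is not cut.
Take expectations.

In a graphing, call two distinct members of $\RR_k$ adjacent if their distance is
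at most $1$. This is a Borel graph of bounded degree. We use the fact that a Borel
graph with degrees at most $\Delta$ has a proper Borel coloring with $\Delta+1$
colors \cite{KST}. Use one exponential variable for each color, and break ties by
color. Every outcome gives a Borel partition. The sets meeting any given edge still
have independent clocks, so Fubini's Theorem completes the proof.
\end{proof}

\subsection{Fractional partitions as weightings}

Define a finite measure $\sigma$ on $\RR_k$ by
$\int f\,d\sigma=\int\sum_{Y\ni v}f(Y)/|Y|\,d\lambda(v)$. The Mass Transport
Principle \cite{Hombook} gives, for bounded Borel $f$,
\begin{equation}\label{EQ:MTP}
\int\sum_{v\in Y}f(v,Y)\,d\sigma(Y)=\int\sum_{Y\ni v}f(v,Y)\,d\lambda(v).
\end{equation}
If $S\subseteq\RR_k$ and $\sigma(S)=0$, then $\lambda(\bigcup S)=0$, and hence
$\tau(S)=0$ for every fractional partition $\tau$. So we can write
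$d\tau=|Y|\,x_Y\,d\sigma$. By \eqref{EQ:MTP}, fractional partitions correspond in
this way to the weightings $0\le x\le1$ with
\begin{equation}\label{EQ:ONE}
\sum_{Y\ni v}x_Y=1\quad\text{for almost all $v$}.
\end{equation}
Let $p_x(u,v)$ be the total weight of the sets containing $u$ but not $v$. Again by
\eqref{EQ:MTP},
\[
c(x):=\frac1d\int|\partial Y|\,x_Y\,d\sigma=\frac1d\int p_x\,d\eta,
\]
and $\cut_k^*$ is the infimum of $c(x)$ subject to \eqref{EQ:ONE}. For such $x$ we
have $\kappa_x=(1-p_x)/(1+p_x)=1-F(p_x)$ almost everywhere. Since $F$ is concave,
\begin{equation}\label{EQ:JENSEN}
\frac1d\int(1-\kappa_x)\,d\eta\le F(c(x)).
\end{equation}

\subsection{Local weightings}

\begin{proof}[Proof of Theorem \ref{THM:UPPER}]
Let $x$ satisfy \eqref{EQ:ONE} in $\Gb$. The {\it $R$-type} of $Y\in\RR_k$ is the
isomorphism type of its $R$-neighborhood, with $Y$ marked. Let $x^R$ be the
conditional expectation of $x$ given the $R$-type, with respect to $\sigma$, and let
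it be $0$ on types of measure $0$. By martingale convergence, $x^R$ tends to
$x^\infty:=\limsup_R x^R$ almost everywhere and in $L_1(\sigma)$.

The $1$-type determines $|\partial Y|$, so $c(x^\infty)=c(x)$. If $g(v)$ depends
only on the isomorphism type of a ball of fixed radius about $v$, then
$\sum_{v\in Y}g(v)$ depends only on the $R$-type of $Y$, for large $R$. So
\eqref{EQ:MTP} gives
\[
\int g(v)\sum_{Y\ni v}x^\infty_Y\,d\lambda=\int g(v)\sum_{Y\ni v}x_Y\,d\lambda
=\int g\,d\lambda .
\]
The function $\sum_{Y\ni v}x^\infty_Y$ is measurable with respect to the
$\sigma$-algebra generated by these functions $g$. Hence $x^\infty$ satisfies
\eqref{EQ:ONE}. By bounded convergence and \eqref{EQ:JENSEN},
\[
\lim_{R\to\infty}\frac1d\int(1-\kappa_{x^R})\,d\eta\le F(c(x)).
\]
For fixed $R$, the weighting $x^R$ is a function of the $R$-type, so it is defined
in every $\Gb_n$. The integral $\int(1-\kappa_{x^R})\,d\eta$ is a linear function of
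the distribution of balls of radius $R+k$. So its value in $\Gb_n$ tends to its value
in $\Gb$, and the same holds for $d$. Apply Lemma \ref{LEM:CLOCK} to $\Gb_n$, let
$n\to\infty$ and then $R\to\infty$, and take the infimum over $x$.
\end{proof}

\section{Partitions of a product space}\label{SEC:PROD}

\subsection{Stability and influence}

Fix $0<a<1$, and let $\mu$ denote the uniform measure on $[N]^r$. Form a random set
$C\subseteq[r]$ by including each element independently with probability $a$. Choose
$A\in[N]^r$ uniformly and independently of $C$. Let $B_j=A_j$ for $j\in C$, and choose
the other coordinates of $B$ afresh. We call $(A,B)$ a {\it noisy pair}. For a
partition $\PP$ of $[N]^r$, write $A\sim B$ if $A$ and $B$ are in the same class, and
put
\[
\Stab(\PP)=\Pr(A\sim B),\qquad
\Inf_j(\PP)=\Pr(A\sim B\mid j\in C)-\Pr(A\sim B\mid j\notin C).
\]
The orthogonal (Efron--Stein) decomposition $f=\sum_{S\subseteq[r]}f^S$ satisfies
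\begin{equation}\label{EQ:ES}
\E\bigl(f(A)f(B)\mid C\bigr)=\sum_{S\subseteq C}\|f^S\|^2
\end{equation}
(see \cite[Chapter 8]{OD}). The numbers $W_S=\sum_{K\in\PP}\|\one_K^S\|^2$ sum to
$1$, and we get $\Stab=\sum_Sa^{|S|}W_S$ and $\Inf_j=\sum_{S\ni j}a^{|S|-1}W_S$. It
follows that
\begin{equation}\label{EQ:INF}
\sum_j\Inf_j\le\frac1{1-a},\qquad
\Stab\le\Pr(A\sim B\mid C\cap J=\emptyset)+\sum_{j\in J}\Inf_j
\end{equation}
for every $J\subseteq[r]$.

\begin{theorem}\label{THM:STAB}
For every $0<a<1$ and $\eps>0$ there is a $\delta>0$ with the following property.
If $N\ge1/\delta$, every class of $\PP$ has measure at most $\delta$, and
$\Inf_j(\PP)\le\delta$ for all $j$, then
\[
\Stab(\PP)\le\frac a{2-a}+\eps .
\]
\end{theorem}

Note that $a/(2-a)=1-F(1-a)$.

\subsection{Anchors}

If both members of a noisy pair lie in a small set, then usually one can name a
shared coordinate that is responsible. The next lemma makes this precise. It is in
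the spirit of Bourgain's theorem \cite{Fri} and of global hypercontractivity
\cite{KLLM}, but we give a direct proof.

\begin{lemma}\label{LEM:ANCHOR}
For every $\eps>0$ there is a $\delta_0(\eps)\in(0,1)$, depending only on $a$ and
$\eps$, such that every $U\subseteq[N]^r$ with $\mu(U)\le\delta_0(\eps)$ admits a map
$\ell:U\to[r]$ with
\[
\Pr\bigl(A,B\in U,\ \text{but not }\ell(A)=\ell(B)\in C\bigr)\le\eps\,\mu(U).
\]
\end{lemma}

\begin{proof}
Choose integers $R,L,h\ge2$ with $3/R+a^L+L/h\le\eps/2$, and let $\Theta=R^{5h}$.
Let $M_t(x)$ be the density of $U$ among the points that agree with $x$ in the first
$t$ coordinates. Put $X_t=M_t/M_{t-1}$ (with $0/0=1$) and
$J(x)=\{t:X_t(x)\ge R^3\}$. Reveal the triples $(A_t,B_t,\one_{t\in C})$ in the order
$t=1,\dots,r$. Then $M_t(A)$ and $M_t(B)$ are the conditional probabilities of
$A\in U$ and of $B\in U$ at time $t$. We discard four parts of the event $A,B\in U$.

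(i) {\it For some $t$, one of $M_t(A)$, $M_t(B)$ exceeds $R$ times the other.} Stop
at the first $t$ with $M_t(A)>RM_t(B)$. The probability that we stop and $B\in U$ is
the expectation of $M_t(B)$ on the event of stopping. This is at most $1/R$ times the
expectation of the stopped martingale $M_t(A)$, which is $\mu(U)$. By symmetry, (i)
has probability at most $2\mu(U)/R$. Outside (i),
\begin{equation}\label{EQ:RATIO}
R^{-2}\le X_t(B)/X_t(A)\le R^2\qquad\text{for all $t$}.
\end{equation}

(ii) {\it \eqref{EQ:RATIO} holds and $J(A)\not\subseteq C$.} Condition on $A\in U$
and on $C$, and let $t$ be the first element of $J(A)\setminus C$. Then $B_t$ is
fresh, so $X_t(B)$ has mean $1$, while \eqref{EQ:RATIO} requires $X_t(B)\ge R$. So
(ii) has probability at most $\mu(U)/R$.

(iii) {\it $J(A)\subseteq C$ and $|J(A)|>L$.} This has probability at most
$a^L\mu(U)$.

(iv) {\it $X_t(A)\le\Theta$ for all $t$.} Choose $c=c(a,\Theta)>0$ so small that
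\[
g(u)=\frac a2u^{1+2c}+(1-a)u^{1/2+c}
\]
is concave on $[0,\Theta]$. This is possible, since $u^{3/2-c}g''(u)$ tends to
$-(1-a)/4$ uniformly there as $c\to0$. Condition on the first $t-1$ steps, and write
$X=X_t(A)$, $X'=X_t(B)$ and $Z=X^{1/2+c}\one_{X\le\Theta}$. Both $X$ and $X'$ have mean
$1$. Their marginals do not depend on whether $t\in C$, and they are independent when
$t\notin C$. Hence
\[
\E\bigl(Z\sqrt{X'}\bigr)\le a\,\frac{\E Z^2+1}2+(1-a)\E Z
=\frac a2+\E\bigl(g(X)\one_{X\le\Theta}\bigr)\le\frac a2+g(1)=1 .
\]
In the last inequality we used that the tangent of $g$ at $1$ majorizes
$g\one_{[0,\Theta]}$ on $[0,\infty)$. So $M_t(A)^{1/2+c}M_t(B)^{1/2}$, set to $0$ as
soon as some $X_t(A)$ exceeds $\Theta$, is a supermartingale. It starts at
$\mu(U)^{1+c}$, and it ends at $1$ on (iv). Thus (iv) has probability at most
$\delta_0^c\mu(U)$, and we choose $\delta_0$ with $\delta_0^c\le\eps/2$.

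For $1\le i\le h$, let $\ell_i(x)$ be the first $t$ with $X_t(x)\ge R^{5i}$, or $1$ if
there is none. Suppose that $A,B\in U$ and none of (i)--(iv) occurs. Then
$\ell_i(A)\in J(A)\subseteq C$. By \eqref{EQ:RATIO}, we have $\ell_i(A)=\ell_i(B)$
unless $X_t(A)\in[R^{5i-2},R^{5i+2}]$ for some $t$. Such a $t$ lies in $J(A)$ and these
intervals are disjoint, so at most $L$ values of $i$ are exceptional. Averaging over
$i$, we see that one of the maps $\ell_i$ will do.
\end{proof}

\subsection{Proof of Theorem \ref{THM:STAB}}

Let $0<\zeta<1/2$ be so small that $b=(\sqrt{a+2\zeta}+2\zeta)^2<1$. Put
\[
\delta_1=\zeta\,\delta_0(\zeta),\qquad \zeta'=\zeta(1-a)^{1/\delta_1},\qquad
\delta=\min\{\delta_0(\zeta'),\,\zeta\delta_1\}.
\]
We show that $\Stab(\PP)\le b/(2-b)+5\zeta$. This suffices, since $b\to a$ as
$\zeta\to0$.

\medskip\noindent{\it The first anchor.} Applying Lemma \ref{LEM:ANCHOR} to each class,
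we get a map $\ell:[N]^r\to[r]$ such that $A\sim B$ implies $\ell(A)=\ell(B)\in C$,
except with probability $\zeta'$. Let $J$ be the set of those $j$ with
$\mu(\ell=j)>\delta_1$. Then $|J|\le1/\delta_1$, so the exceptional event has
probability at most $\zeta$ even conditionally on $C\cap J=\emptyset$. By
\eqref{EQ:INF},
\begin{align}
\Stab(\PP)&\le\Pr\bigl(\ell(A)=\ell(B)\in C\setminus J\mid C\cap J=\emptyset\bigr)+2\zeta
\nonumber\\
&\le\Pr\bigl(\ell(A)=\ell(B)\in C\setminus J\bigr)+2\zeta.\label{EQ:FIRST}
\end{align}
The second step holds because, by \eqref{EQ:ES}, the probability of
$\ell(A)=\ell(B)=j\in C$ given $C$ is an increasing function of $C$.

\medskip\noindent{\it The second anchor.} For $j\notin J$ and $z\in[N]$, regard
$U_{j,z}=\{x:\ell(x)=j,\ x_j=z\}$ as a subset of the product of the other $r-1$
coordinates. Let $Z_j$ be the set of those $z$ for which its measure there exceeds
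$\delta_0(\zeta)$. By Markov's inequality, $|Z_j|\le\zeta N$. For $j\in J$ let
$Z_j=\emptyset$. For $j\notin J$ and $z\notin Z_j$, Lemma \ref{LEM:ANCHOR} with error
$\zeta$ gives a map $\ell':U_{j,z}\to[r]\setminus\{j\}$. Define the {\it signature} of
a point $x$ with $\ell(x)=j\notin J$ to be
\[
\{(j,x_j)\}\ \text{ if } x_j\in Z_j,\qquad
\{(j,x_j),(j',x_{j'})\}\ \text{ with $j'=\ell'(x)$ otherwise}.
\]
Let $K_\alpha$ be the set of points with signature $\alpha$. The errors in these
applications of the lemma add up to at most
$\sum_{j,z}N^{-1}\zeta\mu(U_{j,z})\le\zeta$. So \eqref{EQ:FIRST} gives
\begin{equation}\label{EQ:SECOND}
\Stab(\PP)\le\sum_\alpha\Pr(A,B\in K_\alpha)+3\zeta .
\end{equation}

\medskip\noindent{\it A random product measure.} Let $a'=a+2\zeta$. Independently for
each $j$, we construct a random probability measure $\nu_j$ on $[N]$. Let $\mu_j$ be
uniform on $[N]\setminus Z_j$. Choose $y_j\in[N]$, giving probability $1/(a'N)$ to each
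element of $Z_j$ and spreading the remaining probability uniformly outside $Z_j$. Let
$\nu_j$ put mass $w$ on $y_j$ and distribute the rest according to $\mu_j$, where
$w=a'$ if $y_j\in Z_j$ and $w=\sqrt{a'}$ otherwise. Let $\nu=\nu_1\times\dots\times\nu_r$.

\begin{claim}\label{CL:PSD}
Every $K\subseteq[N]^r$ satisfies $\Pr(A,B\in K)\le\E\bigl(\nu(K)^2\bigr)$.
\end{claim}

Consider one coordinate, and write $\mu$ for the uniform measure on $[N]$ as well. The
measure $\E\nu_j$ agrees with $\mu$ on $Z_j$ and is uniform outside it, so it equals
$\mu$. Let $\omega=\mu(Z_j)\le\zeta$, and let $f:[N]\to\mathbb R$ satisfy $\mu_j(f)=0$.
Then $\nu_j(f)=wf(y_j)$, whence
\[
\E\bigl(\nu_j(f)^2\bigr)=a'\mu(f^2\one_{Z_j})
+\frac{a'-\omega}{1-\omega}\,\mu(f^2\one_{[N]\setminus Z_j})\ge(a'-\omega)\mu(f^2).
\]
Also $\mu(f)^2=\mu(f\one_{Z_j})^2\le\omega\mu(f^2)$. Therefore
$\Var(\nu_j(f))\ge a\Var_\mu(f)$. Adding a constant to $f$ changes neither side, so for
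every $f$,
\[
\E\bigl(\nu_j(f)^2\bigr)\ge\mu(f)^2+a\Var_\mu(f)=\E\bigl(f(A_j)f(B_j)\bigr).
\]
Both sides are positive semidefinite quadratic forms in $f$. Inequalities between such
forms are preserved by tensor products, which proves the claim.

\begin{claim}\label{CL:SUM}
For every outcome of $\nu$, we have $\sum_\alpha\nu(K_\alpha)^2\le b/(2-b)+2\zeta$.
\end{claim}

Every atom of $\mu_j$ is at most $2/N\le2\zeta$. So if $\alpha$ contains a pair $(j,z)$
with $z\ne y_j$, then $\nu(K_\alpha)\le2\zeta$. As the sets $K_\alpha$ are disjoint, these
signatures contribute at most $2\zeta$ in total.

For any other signature, $K_\alpha$ lies in an event of the form $\{x_j=y_j\}$ with
$y_j\in Z_j$, or of the form $\{x_j=y_j,\ x_{j'}=y_{j'}\}$ with $j\ne j'$. Either event
has $\nu$-measure at most $b$. These events are increasing functions of the independent
indicators $\one_{x_j=y_j}$. By Harris's inequality, the union of any $i$ of them has
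measure at most $1-(1-b)^i$.

We finish as in the correlated sampling bound of \cite{BGH}. Let
$\beta_1\ge\beta_2\ge\dots$ be the measures of these sets $K_\alpha$, and let
$\gamma_i=b(1-b)^{i-1}$. We have shown that
$\beta_1+\dots+\beta_i\le\gamma_1+\dots+\gamma_i$ for all $i$. Summing by parts twice,
\[
\sum_i\beta_i^2\le\sum_i\beta_i\gamma_i\le\sum_i\gamma_i^2=\frac b{2-b}.
\]
This proves Claim \ref{CL:SUM}. The two claims and \eqref{EQ:SECOND} prove the
theorem.\qed

\section{Graphs that attain the bound}\label{SEC:CONSTR}

\subsection{A group with expanding cosets}

Let $n\ge3$, let $q\ge4n^2$ be a power of $2$, and let $s>n$ be a prime. Take
$\theta\in\Fbb_{q^s}\setminus\Fbb_q$; it has degree $s$ over $\Fbb_q$. Let
$\Gamma=\mathrm{SL}_n(\Fbb_{q^s})$, with the uniform probability measure. Index rows
and columns by $\Zbb_n$, and let $E_{uv}$ denote the matrix units. For $v\in\Zbb_n$ and
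nonempty $W\subseteq\Zbb_n$, define the subgroups
\[
H_v=\{\Id+\alpha\theta E_{v,v+1}:\alpha\in\Fbb_q\},\qquad
H^W=\langle H_v:v\notin W\rangle .
\]
This is a variant of the construction in \cite{KO}. The method of part (c) below goes
back to \cite{DJ,EJ}.

\begin{lemma}\label{LEM:GROUP}
{\rm(a)} We have $|H^W|\le q^{n^2}$. Every element of $H^W$ is $\Pi(\theta)$ for a matrix
$\Pi$ over $\Fbb_q[t]$ of degree less than $n$ with $\Pi(0)=\Id$.

{\rm(b)} The groups $H_v$ generate $\Gamma$.

{\rm(c)} Let $W$ and $W'$ be disjoint. If $f:\Gamma\to\mathbb R$ is constant on the cosets
$H^Wg$, and $f'$ is constant on the cosets $H^{W'}g$, then
\[
|\mathrm{Cov}(f,f')|\le\gamma\,\|f\|_2\|f'\|_2,\qquad\text{where }\gamma=\sqrt{8n^3/q}.
\]
\end{lemma}

\begin{proof}
(a) Renumber the indices cyclically as $1,\dots,n$ so that $n\in W$. Then $H^W$ lies in
the group of upper unitriangular matrices whose $(u,v)$ entry belongs to
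$\Fbb_q\theta^{v-u}$.

(b) For $u\ne v$, let $R_{uv}$ be the additive group of those $\xi$ for which
$\Id+\xi E_{uv}$ is in the generated subgroup. Commutators show that
$R_{uv}R_{vw}\subseteq R_{uw}$ for distinct $u,v,w$. Hence
$R_{u,u+i}\supseteq\Fbb_q\theta^i$ for $0<i<n$. Since
$R_{uv}R_{vw}R_{wv}\subseteq R_{uv}$, each $R_{uv}$ is closed under multiplication by
$\Fbb_q\theta^n$. Now $\theta^n\notin\Fbb_q$ and $s$ is prime, so
$\Fbb_q[\theta^n]=\Fbb_{q^s}$. Thus we get all elementary matrices, and these generate
$\Gamma$.

(c) Let $P_v$ be the orthogonal projection that averages over the cosets $H_vg$, and put
$Q_v=\Id-P_v$. For $u\ne v$ let $P_{uv}$ average over the cosets of
$\langle H_u,H_v\rangle$. Then
\begin{equation}\label{EQ:ANGLE}
\|P_uP_v-P_{uv}\|\le q^{-1/2}.
\end{equation}
Indeed, if $u-v\ne\pm1$, then the two groups commute and the left side is $0$. Otherwise
they generate a Heisenberg group of order $q^3$. In it, the cosets of $H_u$ and $H_v$
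intersect as the points and the non-vertical lines of $\Fbb_q^2$ do. This incidence graph
is $q$-regular, and its second singular value is $\sqrt q$.

By \eqref{EQ:ANGLE}, $\|P_uP_v-P_vP_u\|\le2q^{-1/2}$. Decomposing the pair of projections
into blocks of dimension at most $2$, we also see that the nonzero eigenvalues of
$Q_u+Q_v$ are at least $1-q^{-1/2}$. In other words,
$Q_uQ_v+Q_vQ_u\succeq-q^{-1/2}(Q_u+Q_v)$. So $\Delta=\sum_vQ_v$ satisfies
$\Delta^2\succeq(1-(n-1)q^{-1/2})\Delta\succeq\Delta/2$. By (b), its kernel consists of the
constants. Hence $\|h\|^2\le2\sum_v\|Q_vh\|^2$ whenever $h$ has mean $0$.

We may assume that $f$ has mean $0$. Let $h=(\prod_{v\in W}P_v)f$, in any order. The
projections in this product fix $f'$, so $\langle f,f'\rangle=\langle h,f'\rangle$. The
other projections fix $f$, so $h$ arises from $f$ by applying all $n$ projections. Moving
$Q_v$ through this product until it meets $P_v$ gives $\|Q_vh\|\le2nq^{-1/2}\|f\|$. Thus
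$\|h\|\le\gamma\|f\|$.
\end{proof}

\subsection{A graph and its quotient}

For the moment we allow multiple edges, but no loops. We call two sequences of finite
multigraphs $(G_s')$ and $(G_s)$ {\it twins} if their degrees are uniformly bounded and
there are covering maps $G_s'\to G_s$, each with fibers of constant size, such that the
least distance between two nodes of a fiber tends to infinity. For every $R$, the balls
of radius $R$ then have the same distribution in $G_s'$ and $G_s$ once $s$ is large.

\begin{prop}\label{PROP:TWINS}
For every rational $0<a<1$ and every $0<\eps<1$, there are an integer $k$ and twins
$(G'_s)$, $(G_s)$ with all degrees at least $2$ such that
\[
\cut_k(G_s')\le\frac{1-a}{1-\eps},\qquad
\liminf_{s\to\infty}\cut_m(G_s)\ge F(1-a)-2\eps\quad\text{for every $m$}.
\]
\end{prop}

\begin{proof}
Take $\delta$ from Theorem \ref{THM:STAB}. Choose $r\ge3$ such that
$1/((1-a)r)\le\delta/2$ and $((1+a)/2)^r\le\eps$. Choose $N\ge\max(2,1/\delta)$, put
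$n=rN$, and then choose $q$, making $N$ and $q$ so large that
\begin{equation}\label{EQ:PARAM}
17r\,(\gamma+4r/N)\le\eps\delta^2 .
\end{equation}
These numbers stay fixed, while $s$ tends to infinity through the primes.

\medskip\noindent{\it The graph $G_s'$.} Let $\TT$ be the family of sets $A\subseteq\Zbb_n$
that contain exactly one element $A_j$ of each residue class $j$ modulo $r$. We identify
$\TT$ with $[N]^r$. Let $\pi(A,B)$ be the probability of $(A,B)$ as a noisy pair, and let
$M$ be a common denominator of these probabilities. The nodes of $G_s'$ are the pairs
\[
[A,g]=(A,H^Ag)\qquad(A\in\TT,\ g\in\Gamma).
\]
For every $g\in\Gamma$ and every ordered pair $A\ne B$, insert $M\pi(A,B)$ edges between
$[A,g]$ and $[B,g]$. The degrees lie between $2$ and $2Mq^{n^2}$. A random edge is obtained
from a uniform $g$ and a noisy pair conditioned on $A\ne B$. Note that
$\Pr(A=B)=(a+(1-a)/N)^r\le\eps$.

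Classify the nodes $[A,g]$ by the pair $(A_0,H^{\{A_0\}}g)$. This is well defined, since
$H^A\subseteq H^{\{A_0\}}$. The classes have at most $k=N^rq^{n^2}$ nodes, and an edge is cut
only if $A_0\ne B_0$. This proves the bound on $\cut_k(G_s')$.

\medskip\noindent{\it The graph $G_s$.} Let $\rho$ be the cyclic permutation matrix with
$\rho H_v\rho^{-1}=H_{v+1}$. It lies in $\Gamma$ because $q$ is even. The map
$[A,g]\mapsto[A+1,\rho g]$ is well defined and generates a group of $n$ automorphisms of
$G'_s$. Let $G_s$ be the quotient.

Suppose that $[A,g]$ and $[A+i,\rho^ig]$ are at distance at most $R$. Then $\rho^i$ is a
product of at most $R+1$ elements of groups $H^B$. By Lemma \ref{LEM:GROUP}(a),
$\rho^i=\Pi(\theta)$, where $\Pi$ has degree less than $n(R+1)$ and $\Pi(0)=\Id$. If
$s\ge n(R+1)$, then the polynomial $\Pi$ must be the constant $\rho^i$, so $\rho^i=\Id$.
Hence the two sequences, restricted to large $s$, are twins.

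\medskip\noindent{\it Partitions of $G_s$.} Take a partition of $G_s$ into classes of size at
most $m$, and pull it back to $G_s'$. The new classes have at most $mn$ nodes and are
invariant under the rotation. For $g\in\Gamma$, let $\PP_g$ be the partition of $\TT$ induced
by the map $A\mapsto[A,g]$. The proportion of cut edges is at least $1-\E_g\Stab(\PP_g)$. By
Theorem \ref{THM:STAB}, it suffices to show that $\PP_g$ satisfies the hypotheses of that
theorem with probability at least $1-\eps-o(1)$.

Let $\chi_{A,B}(g)$ indicate that $A$ and $B$ are in the same class of $\PP_g$. For a class
$K$ in $G_s'$, let $f_{K,A}(g)$ indicate that $[A,g]\in K$. Then $\sum_Kf_{K,A}=1$ and
$\E f_{K,A}\le mnq^{n^2}/|\Gamma|=o(1)$. If $A\cap B=\emptyset$, then Lemma
\ref{LEM:GROUP}(c) and the Cauchy--Schwarz inequality give
\[
\E\chi_{A,B}=\sum_K\E(f_{K,A}f_{K,B})
\le\sum_K\Bigl(\E f_{K,A}\,\E f_{K,B}+\gamma\|f_{K,A}\|\|f_{K,B}\|\Bigr)\le\gamma+o(1).
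\]
Two independent uniform members of $\TT$ intersect with probability at most $r/N$. So the sum
of the squared measures of the classes of $\PP_g$ has expectation at most $\gamma+r/N+o(1)$.
Consequently,
\begin{equation}\label{EQ:BIG}
\Pr(\text{some class of $\PP_g$ has measure}>\delta)\le\frac{\gamma+r/N}{\delta^2}+o(1).
\end{equation}

We turn to the influences. The partition $\PP_{\rho g}$ arises from $\PP_g$ by the shift
$A\mapsto A+1$, which permutes the $r$ coordinates cyclically. So $\E_g\Inf_j(\PP_g)$ does not
depend on $j$, and by \eqref{EQ:INF} it is at most $\delta/2$.

Next, $\Inf_j(\PP_g)$ is the difference of two functions of $g$. Each is an average of
$\chi_{A,B}$ over a distribution of pairs in which both $A$ and $B$ are uniform. For two
independent samples from such a distribution, $A\cup B$ meets $A'\cup B'$ with probability at
most $4r/N$. If these sets are disjoint, then $\chi_{A,B}$ and $\chi_{A',B'}$ have covariance at
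most $\gamma$ by Lemma \ref{LEM:GROUP}(c), because $\chi_{A,B}$ is constant on the cosets of
$H^{A\cup B}$. So each average has variance at most $\gamma+4r/N$, and their difference has at
most four times this variance. By Chebyshev's inequality,
\begin{equation}\label{EQ:INFL}
\Pr\bigl(\Inf_j(\PP_g)>\delta\text{ for some $j$}\bigr)\le\frac{16r(\gamma+4r/N)}{\delta^2}.
\end{equation}
By \eqref{EQ:PARAM}, the bounds \eqref{EQ:BIG} and \eqref{EQ:INFL} add up to at most
$\eps+o(1)$, uniformly over the partitions considered.
\end{proof}

\subsection{Simple graphs and cubic graphs}\label{SEC:GADGET}

We describe two operations on a multigraph $G$. Each is performed on $G_s$ and lifted to $G_s'$
along the covering map. Distances between nodes of a fiber do not decrease, so twins remain
twins.

\medskip\noindent{\it Removing multiple edges.} Let $w$ bound the edge multiplicities. For large
$L$, the $L\times L$ all-ones matrix $J$ is a sum of $0$-$1$ matrices $Z_1,\dots,Z_w$ with
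$\|Z_i-J/w\|\le\eps L/w$ in operator norm; a random decomposition has this property. Replace
every node by $L$ copies. Orient and number each bundle of parallel edges, and replace its $i$-th
edge by the bipartite graph with matrix $Z_i$. We get a simple graph $\widehat G$, in which every
old edge has become between $(1-\eps)L^2/w$ and $(1+\eps)L^2/w$ new ones. We claim that
\begin{equation}\label{EQ:BLOW}
\cut_{kL}(\widehat G)\le\frac{1+\eps}{1-\eps}\,\cut_k(G),\qquad
1-\cut_m(\widehat G)\le\frac{1-\cut_m(G)+\eps}{1-\eps}.
\end{equation}
For the first inequality, keep the copies of each node together. For the second, take a partition
of $\widehat G$ into classes of size at most $m$, and let $K_u$ be the set of copies of $u$ in the
class $K$. Among the edges replacing an edge $uv$, the number that are not cut is at most
\[
\sum_K\Bigl(\frac{|K_u||K_v|}w+\frac{\eps L}w\sqrt{|K_u||K_v|}\Bigr)
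\le\frac{L^2}w\Bigl(\sum_K\frac{|K_u||K_v|}{L^2}+\eps\Bigr).
\]
The last sum is the probability that $uv$ is not cut when every node of $G$ independently adopts
the class of a random copy. Its average over the edges is therefore at most $1-\cut_m(G)$, which
proves \eqref{EQ:BLOW}.

\medskip\noindent{\it Reducing the degrees.} Suppose that all degrees of $G$ lie between $2$ and
$D$. Replace a node of degree $t$ by a gadget consisting of $t$ disjoint cycles of length $2t-1$.
Call one node of each cycle a {\it port}, and match the other nodes so that any two cycles are
joined by two edges. Attach the old edges to the ports, one to each. The result $\widetilde G$ is
simple and $3$-regular. Let $e_m$ denote the least size of an $m$-splitting set. We claim that
\begin{equation}\label{EQ:CUBIC}
e_{2D^2k}(\widetilde G)\le e_k(G),\qquad e_m(\widetilde G)\ge e_m(G).
\end{equation}
The first inequality follows by keeping the gadgets whole.

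For the second, note that any two ports of a gadget are joined by two edge-disjoint paths that use
only their own cycles and the edges between these. So if a subset of a gadget contains $i\le t/2$
ports, then at least $2i$ edges of the gadget leave it. Now take a partition of $\widetilde G$ into
classes of size at most $m$. If some class contains more than half of the ports of a node $u$,
assign $u$ to that class; otherwise make $u$ a singleton. Call a port of $u$ {\it stray} if it is
not in the class of $u$; for a singleton, all ports are stray.

In each gadget, there are at least as many cut edges as stray ports. In the first case, apply the
observation above to the complement of the majority class. In the second, apply it to every class
and divide the sum by $2$. Every cut edge of $G$ is either cut in $\widetilde G$ or attached to a
stray port, and \eqref{EQ:CUBIC} follows.

\subsection{Passing to the limit}

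We use a theorem of Hatami, Lov\'asz and Szegedy \cite[Theorem 3.2]{HLS}. Every sequence of finite
graphs with degrees at most $D$ has a subsequence that converges {\it locally-globally} to a
graphing. This means that for all $R$ and $c$, the set of distributions of colored balls of radius
$R$ arising from $c$-colorings of the nodes converges, in Hausdorff distance, to the corresponding
set for Borel colorings of the graphing.

Every $\sep_m$ converges along such a subsequence to its value on the limit. To see this, associate
with a coloring the set of edges that are bichromatic or lie in a monochromatic component with more
than $m$ nodes. This set is $m$-splitting, and its measure is a linear function of the distribution
of colored balls of radius $m+1$. Conversely, every Borel $m$-splitting set $T$ contains a set of
this form: color the components left by $T$ with $Dm+1$ colors so that adjacent ones differ
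\cite{KST}.

\begin{proof}[Proof of Theorems \ref{THM:SHARP} and \ref{THM:CUBIC}]
Take the twins from Proposition \ref{PROP:TWINS}, with error $\eps_0$, and apply one of the
operations of Section \ref{SEC:GADGET}. Pass to a subsequence along which both sequences converge
locally-globally, to $\Gb'$ and $\Gb$ respectively. These graphings are locally equivalent.

For Theorem \ref{THM:SHARP}, use the first operation, also with error $\eps_0$. By \eqref{EQ:BLOW},
\[
\cut_{kL}(\Gb')\le1-a+O(\eps_0),\qquad \cut_m(\Gb)\ge F(1-a)-O(\eps_0)
\]
for all $m$, with absolute implied constants. Choose $1-a$ slightly smaller than $p$, and then
choose $\eps_0$ small enough.

For Theorem \ref{THM:CUBIC}, use the second operation. The ratio $|V(\widetilde G_s)|/|E(G_s)|$ is
the same for $G_s'$ as for $G_s$. It lies between $6$ and $4D$, so we may assume that it tends to
some $c>0$. By \eqref{EQ:CUBIC},
\[
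\sep_{2D^2k}(\Gb')\le\frac{1-a}{c\,(1-\eps_0)},\qquad
\sep(\Gb)\ge\frac{F(1-a)-2\eps_0}c .
\]
Since $F(1-a)/(1-a)=2/(2-a)$, it suffices to choose $a$ close to $1$ and then $\eps_0$ small. The
limits are $3$-regular after the removal of a null set of components.
\end{proof}

\section{Concluding questions and remarks}

{\bf 1.} Since $\sep_k^*(\Gb)=\sep_k^*(\Gb')\le\sep_k(\Gb')$, the graphing $\Gb$ in Theorem
\ref{THM:CUBIC} satisfies $\sep(\Gb)>(2-\eps)\,\sep^*_k(\Gb)$. Together with Corollary
\ref{COR:UPPER}, this settles the first and third questions of \cite{Lov}. A constant factor is
enough, both in $\sep_k\le2\,\sep_k^*$ and in $\sep\le2\,\sep^*$, and $2$ is the best constant for
every degree bound $D\ge3$. In particular $\sep\ne\sep^*$ in general, and $\sep$ is not invariant
under local equivalence.

\medskip\noindent{\bf 2.} The second question of \cite{Lov} concerns the parameter $\sep_k^{**}$ of
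a finite graph, obtained by replacing ``$=1$'' with ``$\ge1$'' in \eqref{EQ:ONE}. For such a
weighting the denominator of $\kappa_x$ is at least $1$, so Lemma \ref{LEM:CLOCK} gives
\[
\sep_k^{**}\le\sep_k^*\le\sep_k\le2\,\sep_k^{**}.
\]
The ratio $\sep_k^*/\sep_k^{**}$ can be arbitrarily close to $2$. Take $m\ge3$ disjoint copies of
$K_{m+1}$, join a new node $v$ to one node of each, and let $k=m^2$. Give weight $1/(m-1)$ to each
of the $m$ sets obtained by omitting one clique. This is a fractional cover with
$\sum_Yx_Y|\partial Y|=m/(m-1)$.

On the other hand, let $y_v=2-m$, and $y_u=1/(m+1)$ for all other nodes. Then
$\sum_{u\in Y}y_u\le|\partial Y|$ for every $Y\in\RR_k$. Indeed, a set that splits a clique has
$|\partial Y|\ge m$, and a single clique gives equality. The remaining sets consist of $v$ and
$i\le m-1$ cliques, and $i+2-m\le m-i$. So every fractional partition has
$\sum_Yx_Y|\partial Y|\ge\sum_uy_u=2$, and the ratio is at least $2(m-1)/m$.

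\medskip\noindent{\bf 3.} For a fixed degree bound $D\ge3$, we have found the best constant, but not
the best function of $p$. What replaces $F$ for $3$-regular graphings? Our construction also
requires very large $k$. What is the largest possible value of $\sep_k(\Gb_2)/\sep_k(\Gb_1)$ for
locally equivalent graphings when $k$ is fixed?

\begin{thebibliography}{99}

\bibitem{AS} O.~Angel and Y.~Spinka: Pairwise optimal coupling of multiple random variables,
arXiv:1903.00632.

\bibitem{BGH} M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L.~Rivest and M.~Sudan: Optimality
of correlated sampling strategies, arXiv:1612.01041.

\bibitem{BSS} I.~Benjamini, O.~Schramm and A.~Shapira: Every minor-closed property of sparse graphs
is testable, {\it Adv. Math.} {\bf 223} (2010).

\bibitem{Bro} A.~Z.~Broder: On the resemblance and containment of documents, {\it Compression and
Complexity of Sequences} (1997).

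\bibitem{DJ} J.~Dymara and T.~Januszkiewicz: Cohomology of buildings and their automorphism groups,
{\it Invent. Math.} {\bf 150} (2002).

\bibitem{Elek} G.~Elek: Finite graphs and amenability, arXiv:1204.0449.

\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain: Property (T) for noncommutative universal lattices,
{\it Invent. Math.} {\bf 179} (2010).

\bibitem{Fri} E.~Friedgut: Sharp thresholds of graph properties, and the $k$-SAT problem (with an
appendix by J.~Bourgain), {\it J. Amer. Math. Soc.} {\bf 12} (1999).

\bibitem{GLLMW} A.~Gupta, E.~Lee, J.~Li, P.~Manurangsi and M.~W{\l}odarczyk: Losing treewidth by
separating subsets, {\it Proc. SODA} (2019); arXiv:1804.01366.

\bibitem{HLS} H.~Hatami, L.~Lov\'asz and B.~Szegedy: Limits of locally-globally convergent graph
sequences, {\it Geom. Funct. Anal.} {\bf 24} (2014); arXiv:1205.4356.

\bibitem{KO} T.~Kaufman and I.~Oppenheim: High dimensional expanders and coset geometries,
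arXiv:1710.05304.

\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic: Borel chromatic numbers, {\it Adv. Math.}
{\bf 141} (1999).

\bibitem{KLLM} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer: Hypercontractivity for global
functions and sharp thresholds, {\it J. Amer. Math. Soc.} {\bf 37} (2024).

\bibitem{KV} S.~Khot and N.~K.~Vishnoi: The Unique Games Conjecture, integrality gap for cut problems
and embeddability of negative-type metrics into $\ell_1$, {\it J. ACM} {\bf 62} (2015).

\bibitem{KT} J.~Kleinberg and \'E.~Tardos: Approximation algorithms for classification problems with
pairwise relationships: metric labeling and Markov random fields, {\it J. ACM} {\bf 49} (2002).

\bibitem{Hombook} L.~Lov\'asz: {\it Large Networks and Graph Limits}, Amer. Math. Soc. (2012).

\bibitem{Lov} L.~Lov\'asz: Hyperfinite graphings and combinatorial optimization, arXiv:1709.03179.

\bibitem{OD} R.~O'Donnell: {\it Analysis of Boolean Functions}, Cambridge Univ. Press (2014).

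\bibitem{OAI} OpenAI: A group without fixed price, preprint (2026), github.com/openai/math.

\bibitem{Sch} O.~Schramm: Hyperfinite graph limits, arXiv:0711.3808.

\end{thebibliography}

\end{document}
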